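\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,booktabs,tabularx}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\I}{\mathfrak{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Identification of gradients without heat flow]{Identification of gradients on asymmetric metric measure spaces: a short proof without heat flow}
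\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Asymmetric metric space; Sobolev space; test plan; relaxed gradient; convex duality.}
\subjclass[2020]{Primary 46E36, Secondary 49Q22, 53C23}

\begin{abstract}
We give a short proof of the theorem of Krist\'aly--Ohta--Zhao that minimal relaxed and weak upper gradients agree on forward extended Polish metric measure spaces. An affine minorant of the energy determines a straight segment of measures with bounded densities. Lifting this segment to curves gives a test plan, and testing against it gives the result. No gradient flow, entropy, current or calculus of relaxed gradients is needed. The proof covers every exponent $q\in(1,\infty)$ also when the measure is infinite, and it needs no geodesic assumption when the measure is finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Travelling from $x$ to $y$ may cost more than travelling back, as when one sails against a current. Irreversible Finsler manifolds are the smooth models of this situation. For instance, the Funk distance on the Euclidean unit ball satisfies
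\[
d_F(\mathbf 0,x)=-\log(1-\|x\|),\qquad d_F(x,\mathbf 0)=\log(1+\|x\|),
\]
so that the ratio of the two costs is unbounded. Krist\'aly--Ohta--Zhao \cite{KOZ} developed a first order calculus on a class of asymmetric metric measure spaces $(X,\tau,d,\m)$ containing such examples. The rate of increase of a function $f$ can be measured there by approximating $f$ with forward Lipschitz functions, or by following $f$ along the curves charged by test plans. Their main result \cite[Theorem~4.27]{KOZ} identifies the two outcomes:
\begin{equation}\label{eq:main}
|D^+f|_{*,q}=|D^+f|_{w,\I_p}\quad \m\text{-a.e.\ in }X .
\end{equation}
The purpose of this article is to give a simpler proof of \eqref{eq:main}.

For symmetric distances, \eqref{eq:main} is due to Ambrosio--Gigli--Savar\'e \cite{AGS2,AGS4}, building on Cheeger \cite{Ch} and Shanmugalingam \cite{Sh}. Their argument, which \cite{KOZ} adapts, constructs the heat flow of the relaxed energy and proves a maximum principle and an entropy dissipation formula for it. It then bounds the Wasserstein speed of the flow by Kuwada's lemma and applies Lisini's theorem \cite{Li,Li2}. Other proofs have since been found in the symmetric case. Savar\'e \cite{Sa} used the minimax principle and two representations of the dual Cheeger energy. Eriksson-Bique \cite{EB} approximated Newtonian functions directly by means of discrete paths, a method that also covers $q=1$. The shortest proof based on plans that we know is by Lu\v{c}i\'c--Pasqualetto \cite{LP}, who embed $X$ into a Banach space and combine Fenchel duality with Smirnov's decomposition of normal currents. The hypotheses on $f$ in \cite{EB,LP} are a priori stronger than the one given by test plans, and a further argument is needed to close the gap (see Ambrosio--Di Marino--Savar\'e \cite{ADS}, Ambrosio--Ikonen--Lu\v{c}i\'c--Pasqualetto \cite{AILP} and \cite[Remark~3.6]{LP}).

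Following \cite{Sa,LP}, we start from convex duality. Suppose that $\m$ is finite, and relax the energy in $L^1$, so that its affine minorants $u\mapsto\int hu\dd\m-A$ have \emph{bounded} coefficients $h$. The heat flow is then replaced with the segment
\begin{equation}\label{eq:segment}
\mu_t=\bigl(1+\varepsilon(\|h\|_{L^\infty}+th)\bigr)\m,\qquad t\in[0,1].
\end{equation}
Its Wasserstein speed is at most $\varepsilon(pA)^{1/p}$, where $p^{-1}+q^{-1}=1$ (Lemma~\ref{lm:transport}). Hence it lifts to a measure on curves (Lemma~\ref{lm:lift}), which is a test plan because the densities in \eqref{eq:segment} are bounded. For a weak upper gradient $G$ of $f$, Young's inequality along this plan gives
\[
\int_X hf\dd\m-A\le\frac{1+2\varepsilon\|h\|_{L^\infty}}q\int_XG^q\dd\m .
\]
Letting $\varepsilon\to0$ yields the difficult half of \eqref{eq:main} (Proposition~\ref{pr:key}). These three steps make up Section~\ref{sc:plans}. A cut-off and a truncation then give the full statement (Theorem~\ref{th:main}), and the equivalence with the gradients of Cheeger and Shanmugalingam type follows (Corollary~\ref{cr:four}).

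Both lemmas have antecedents. Bounding a Wasserstein distance by a negative Sobolev norm through linear interpolation is known in smooth settings. See Peyre \cite{Pe} and, for proofs by the Hopf--Lax formula, Ledoux \cite{Le} and Borda--Cuenin \cite{BC}. Related comparisons in extended spaces are due to Ambrosio--Erbar--Savar\'e \cite{AES}. Lemma~\ref{lm:transport} is an estimate of this kind, and its slope computation comes from \cite{AGS2,AGS4}. Lemma~\ref{lm:lift} is a special case of the Lisini-type theorem in \cite{KOZ}. We prove it on a countable product of copies of $X$, a familiar device (cf.\ Abedi--Li--Schultz \cite{ALS}). Our contribution is the observation that these two facts, applied to \eqref{eq:segment}, already prove \eqref{eq:main}. The table compares the approaches.

\begin{table}[htbp]
\centering\small
\begin{tabularx}{\textwidth}{l l >{\raggedright\arraybackslash}X}
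\toprule
\textbf{Proof} & \textbf{Curves measured by} & \textbf{Main ingredients}\\
\midrule
\cite{AGS2,AGS4,KOZ} & test plans & calculus of relaxed gradients, heat flow, entropy dissipation, Kantorovich duality, Hamilton--Jacobi inequality, lifting\\
\cite{EB} (symmetric) & modulus & discrete paths and their compactness; modulus--plan duality to reach test plans\\
\cite{LP} (symmetric) & plans with barycenter & Fenchel duality, Banach space embedding, finite rank approximation, Smirnov's theorem, tightness in path space; \cite{ADS} to reach test plans\\
This article & test plans & Fenchel and Kantorovich dualities, one inf-convolution, lifting\\
\bottomrule
\end{tabularx}
\end{table}

No result of \cite{KOZ}, or of the symmetric Sobolev theory, is used. Our hypotheses are also weaker than those of \cite{KOZ} in two respects (see Remark~\ref{rm:ass}):
\begin{itemize}
\item when $\m[X]<\infty$, the space need not be geodesic, and compact sets may have infinite diameter;
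\item when $\m[X]=\infty$, the restriction $q\ge2$ is removed.
\end{itemize}

\section{Preliminaries}

Throughout, $p,q\in(1,\infty)$ and $p^{-1}+q^{-1}=1$. The terminology is that of \cite{KOZ}.

\subsection{Asymmetric metric spaces}

Let $(X,\tau)$ be a Polish space. Let $d:X\times X\to[0,\infty]$ satisfy the triangle inequality and vanish exactly on the diagonal. The \emph{reversibility} $\lambda_d(E)$ of $E\subset X$ is the infimum of all $\lambda\ge1$ such that $d(x,y)\le\lambda d(y,x)$ for $x,y\in E$.

\begin{definition}[Forward extended Polish spaces]
We call $(X,\tau,d)$ a \emph{forward extended Polish space} if:
\begin{enumerate}[(P1)]
\item every forward ball $\{y\mid d(x,y)<r\}$, $0<r<\infty$, has finite reversibility;
\item if $\sup_{j\ge i}d(x_i,x_j)\to0$ as $i\to\infty$, then $d(x,x_i)+d(x_i,x)\to0$ for some $x\in X$;
\item $d(x_i,x)\to0$ implies $x_i\to x$ in $\tau$;
\item $d$ is $(\tau\times\tau)$-lower semi-continuous.
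\end{enumerate}
\end{definition}

We fix such a space and a $\sigma$-finite Borel measure $\m$ on it. Topological and Borel notions refer to $\tau$. The following condition is used only to build cut-off functions in Section~\ref{sc:ident}.

\begin{assumption}\label{ass}
There are a Borel function $U:X\to[0,\infty)$ and $L>0$ such that $|U(y)-U(x)|\le Ld(x,y)$ for all $x,y\in X$, and $\m[\{U\le k\}]<\infty$ for all $k\in\mathbb N$.
\end{assumption}

\begin{remark}\label{rm:ass}
The theorem in \cite{KOZ} assumes one of two alternatives \cite[Assumption~4]{KOZ}, and each implies Assumption~\ref{ass}. In the first, $\lambda_d(X)<\infty$ and there is a Borel function $V\ge0$ with $V(y)-V(x)\le Cd(x,y)$ and $\int_X\mathrm e^{-V^2}\dd\m\le1$. Then we take $U=V$ and $L=C\lambda_d(X)$. The second includes $\m[X]<\infty$, and then we take $U=0$.
\end{remark}

\subsection{Absolutely continuous curves}

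For $r\in[1,\infty)$, let $\AC^r$ be the set of curves $\gamma:[0,1]\to X$ for which some $g\in L^r(0,1)$ satisfies
\begin{equation}\label{eq:ac}
d(\gamma_s,\gamma_t)\le\int_s^tg\qquad\text{for all }s\le t.
\end{equation}
The speed $|\gamma'_+|(t):=\lim_{\delta\downarrow0}d(\gamma_t,\gamma_{t+\delta})/\delta$ exists for a.e.\ $t$ and is the least such $g$ (Rossi--Mielke--Savar\'e \cite[Proposition~2.2]{RMS}). Since $\gamma$ stays in a forward ball, $\theta_\gamma:=\lambda_d(\gamma([0,1]))$ is finite, and
\begin{equation}\label{eq:rev}
d(\gamma_t,\gamma_s)\le\theta_\gamma\int_s^t|\gamma'_+|\qquad\text{for all }s\le t.
\end{equation}
Thus $\AC^r$ is invariant under time reversal and is contained in $C([0,1];X)$. The latter space carries the compact-open topology, whose Borel $\sigma$-algebra is generated by the maps $e_t(\gamma):=\gamma_t$. With $0\cdot\infty=0$, we write
\[
\int_{\partial\gamma}f:=f(\gamma_1)-f(\gamma_0),\qquad \int_\gamma G:=\int_0^1G(\gamma_t)|\gamma'_+|(t)\dd t .
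\]

Let $\D$ be the set of dyadic rationals in $[0,1]$. On the Polish space $X^{\D}$, define
\[
S_n(x):=2^{n(p-1)}\sum_{k=0}^{2^n-1}d\bigl(x_{k2^{-n}},x_{(k+1)2^{-n}}\bigr)^p,\qquad S:=\sup_nS_n .
\]
Each $S_n$ is lower semi-continuous, and $S_n\le S_{n+1}$ because $(a+b)^p\le2^{p-1}(a^p+b^p)$.

\begin{lemma}\label{lm:dyadic}
We have $S(x)<\infty$ if and only if $x$ is the restriction of a curve $\gamma\in\AC^p$. In this case $\int_0^1|\gamma'_+|^p=S(x)$, and $\gamma$ is a Borel function of $x$.
\end{lemma}

\begin{proof}
If $\gamma\in\AC^p$, then $S(\gamma|_\D)\le\int_0^1|\gamma'_+|^p$ by H\"older's inequality. Conversely, let $S(x)<\infty$. Let $g_n$ be the step function equal to $2^nd(x_{k2^{-n}},x_{(k+1)2^{-n}})$ on $[k2^{-n},(k+1)2^{-n})$. Since $\int_0^1g_n^p=S_n(x)$, a subsequence converges weakly in $L^p$ to some $g$ with $\int_0^1g^p\le S(x)$. For dyadic $s\le t$ we have $d(x_s,x_t)\le\int_s^tg_n$ for all large $n$, and hence $d(x_s,x_t)\le\int_s^tg$. By (P2) and (P3), the limit
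\[
\gamma_t:=\lim_{n\to\infty}x_{2^{-n}\lfloor2^nt\rfloor}
\]
exists for each $t\in[0,1]$, and it is Borel in $x$. By (P4), $\gamma$ satisfies \eqref{eq:ac}. Therefore $|\gamma'_+|\le g$.
\end{proof}

In particular, $\AC^p$ is a Borel subset of $C([0,1];X)$.

\subsection{Slopes and Lipschitz functions}

A function $u:X\to\R$ is \emph{forward Lipschitz} if $u(y)-u(x)\le Cd(x,y)$ for some $C>0$ and all $x,y\in X$. Its \emph{ascending slope} is the bounded function
\[
|D^+u|(x):=\lim_{r\downarrow0}\ \sup_{0<d(x,y)<r}\frac{[u(y)-u(x)]^+}{d(x,y)}\qquad(\sup\emptyset:=0).
\]
If $u$ is Borel, then $|D^+u|$ is universally measurable, since the strict superlevel sets of the supremum are projections of Borel sets. We denote by $\LL$ the convex cone of bounded Borel forward Lipschitz functions. The slope is convex in $u$. The truncations $f_N:=\min\{\max\{f,-N\},N\}$ of any function $f$ satisfy
\begin{equation}\label{eq:trunc}
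f_N(y)-f_N(x)\le[f(y)-f(x)]^+ .
\end{equation}
Hence truncation preserves $\LL$ and does not increase slopes.

If $u$ is Borel and forward Lipschitz and $\gamma\in\AC^1$, then $u\circ\gamma$ is absolutely continuous by \eqref{eq:ac} and \eqref{eq:rev}. Taking right difference quotients gives $(u\circ\gamma)'\le|D^+u|(\gamma)|\gamma'_+|$ a.e., so that
\begin{equation}\label{eq:ug}
\int_{\partial\gamma}u\le\int_\gamma|D^+u| .
\end{equation}

\subsection{Couplings and duality}

For finite Borel measures $\mu,\nu$ on $X$ of equal mass, let $\Pi(\mu,\nu)$ be the set of measures on $X\times X$ with first marginal $\mu$ and second marginal $\nu$. Put $W_p(\mu,\nu)^p:=\inf_{\pi\in\Pi(\mu,\nu)}\int d^p\dd\pi$. We use three textbook results.
\begin{itemize}
\item \emph{Kantorovich duality} \cite[Theorems~4.1, 5.10(i)]{Vi}. If $c:X\times X\to[0,\infty]$ is lower semi-continuous, then
\[
\min_{\pi\in\Pi(\mu,\nu)}\int c\dd\pi=\sup\biggl\{\int_X\phi\dd\nu-\int_X\psi\dd\mu\,\biggm|\,\phi,\psi\in C_b(X),\ \phi(y)-\psi(x)\le c(x,y)\biggr\}.
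\]
\item \emph{Gluing} \cite[Lemma~5.3.4]{AGS}. Given $\pi_k\in\Pi(\mu_{k-1},\mu_k)$ for $k=1,\dots,n$, there is a measure on $X^{n+1}$ whose marginal on the coordinates $(x_{k-1},x_k)$ is $\pi_k$ for each $k$.
\item \emph{The Fenchel--Moreau theorem} \cite[Theorem~1.11]{Br}. A convex lower semi-continuous function from a normed space to $[0,\infty]$, not identically $\infty$, is the supremum of its continuous affine minorants.
\end{itemize}

\section{Weak upper gradients}

Fix any Borel forward Lipschitz function $V:X\to[0,\infty)$, for instance the one in Remark~\ref{rm:ass} or $V=0$. It is bounded along each curve in $\AC^p$.

\begin{definition}[Test plans]
Let $\I_p$ be the set of Borel probability measures $\eta$ on $\AC^p$ such that, for every $M\ge0$, there is $C(\eta,M)<\infty$ with
\[
\bigl((e_t)_\sharp\eta\bigr)\big|_{\{V\le M\}}\le C(\eta,M)\,\m\qquad\text{for all }t\in[0,1].
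\]
A property holds for \emph{almost every curve} if it holds $\eta$-a.e.\ for each $\eta\in\I_p$.
\end{definition}

\begin{definition}[Weak upper gradients]
Let $f:X\to\R$ and $G:X\to[0,\infty]$ be $\m$-measurable.
\begin{enumerate}[(1)]
\item $G$ is a \emph{$\I_p$-weak forward upper gradient} of $f$, or a \emph{weak gradient} for short, if $\int_{\partial\gamma}f\le\int_\gamma G<\infty$ for almost every curve. A weak gradient lying $\m$-a.e.\ below every other one is denoted by $|D^+f|_{w,\I_p}$.
\item $f$ is \emph{Sobolev along almost every curve} if, for almost every $\gamma$, there is an absolutely continuous $f_\gamma:[0,1]\to\R$ equal to $f\circ\gamma$ at $0$, at $1$, and a.e.\ in $(0,1)$.
\end{enumerate}
\end{definition}

Note that $(e_t)_\sharp\eta\ll\m$ for $\eta\in\I_p$. By Fubini's theorem, almost every curve avoids a given $\m$-null set at $t=0,1$ and at a.e.\ $t$. Thus $f$ and $G$ may be modified on null sets, and we take them to be Borel. By \eqref{eq:trunc}, a weak gradient of $f$ is also a weak gradient of each $f_N$. The next two lemmas are standard (cf.\ \cite[\S5]{AGS2}, \cite[\S3]{KOZ}).

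\begin{lemma}[Stability]\label{lm:closed}
\begin{enumerate}[{\rm (i)}]
\item If $0\le H\in L^q(\m)$, then $\int_\gamma H<\infty$ for almost every curve.
\item The set of pairs $(f,G)\in L^q(\m)\times L^q(\m)$ such that $G$ is a weak gradient of $f$ is weakly closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\eta\in\I_p$ and $M\in\mathbb N$, we have
\[
\int\!\!\int_0^1(H^q\one_{\{V\le M\}})(\gamma_t)\dd t\dd\eta\le C(\eta,M)\|H\|_{L^q}^q .
\]
Since $V\circ\gamma$ is bounded, $H\circ\gamma\in L^q(0,1)$ for $\eta$-a.e.\ $\gamma$. H\"older's inequality gives the claim.

(ii) The set is convex, so it suffices to consider a strongly convergent sequence $(f^i,G^i)\to(f,G)$ in it. Along a subsequence, $f^i\to f$ $\m$-a.e.\ and $\sum_i|G^i-G|\in L^q(\m)$. For almost every curve we then have $\int_{\partial\gamma}f^i\to\int_{\partial\gamma}f$ and, by (i), $\int_\gamma G^i\to\int_\gamma G<\infty$.
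\end{proof}

\begin{lemma}[Locality]\label{lm:local}
Let $G$ and $\tilde G$ be weak gradients of $f$ and $\tilde f$, respectively.
\begin{enumerate}[{\rm (i)}]
\item $f$ is Sobolev along almost every curve, with $f_\gamma'\le G(\gamma)|\gamma'_+|$ a.e.\ in $(0,1)$.
\item The function equal to $\min\{G,\tilde G\}$ on $\{f=\tilde f\}$ and to $G$ elsewhere is a weak gradient of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The class $\I_p$ is stable under time reversal, and under restricting curves to $[s,t]$ and reparametrizing them affinely. Fix $\eta\in\I_p$. For $\eta$-a.e.\ $\gamma$, the function $g:=G(\gamma)|\gamma'_+|$ is integrable. By \eqref{eq:rev}, for each fixed $s<t$ we have, for $\eta$-a.e.\ $\gamma$,
\begin{equation}\label{eq:two}
-\theta_\gamma\int_s^tg\le f(\gamma_t)-f(\gamma_s)\le\int_s^tg .
\end{equation}
Here $\theta_\gamma$ is Borel in $\gamma$, as it can be computed at dyadic times. By Fubini's theorem, for $\eta$-a.e.\ $\gamma$ there is a set $T\supset\D$ of full measure in $[0,1]$ such that \eqref{eq:two} holds whenever one of $s,t$ is in $\D$ and the other is in $T$. Inserting a dyadic time between $s$ and $t$, we obtain \eqref{eq:two} for all $s<t$ in $T$. The continuous extension of $f\circ\gamma|_T$ is the required $f_\gamma$.

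(ii) We have $f_\gamma'=\tilde f_\gamma'$ a.e.\ on $\{f_\gamma=\tilde f_\gamma\}$. Apply (i) to both functions and integrate $f'_\gamma$ over $[0,1]$.
\end{proof}

\section{Test plans along segments of measures}\label{sc:plans}

In this section, $\n$ is a nonzero finite Borel measure with $\n\le\m$, and
\[
\E(u):=\frac1q\int_X|D^+u|^q\dd\n\qquad\text{for }u\in\LL .
\]

\begin{lemma}[Transport estimate]\label{lm:transport}
Suppose that $h\in L^\infty(\n)$ and $A\in\R$ satisfy
\begin{equation}\label{eq:minorant}
\int_Xhu\dd\n\le\E(u)+A\qquad\text{for all }u\in\LL .
\end{equation}
Let $\delta>0$, and let $\mu,\nu\ge\n$ be finite measures with $\nu-\mu=\delta h\n$. Then $\mu$ and $\nu$ have equal mass, and
\[
W_p(\mu,\nu)^p\le pA\delta^p .
\]
\end{lemma}

\begin{proof}
Testing \eqref{eq:minorant} with constants gives $\int_Xh\dd\n=0$, so the masses agree. Take $\phi,\psi\in C_b(X)$ with $\phi(y)-\psi(x)\le d(x,y)^p/(p\delta^{p-1})$, and $M>0$ with $|\phi|,|\psi|\le M$. By Kantorovich duality, it suffices to show that $\int_X\phi\dd\nu-\int_X\psi\dd\mu\le\delta A$.

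Given a nonempty compact set $K$, let $u_0:=\psi$ on $K$, $u_0:=M$ outside $K$, and
\[
u_s(y):=\min\biggl\{M,\ \min_{x\in K}\biggl[\psi(x)+\frac{d(x,y)^p}{ps^{p-1}}\biggr]\biggr\},\qquad s>0 .
\]
By (P4) and compactness, the inner minimum is attained and $u_s$ is lower semi-continuous. Moreover, $|u_s|\le M$, $u_s$ is non-increasing in $s\ge0$, and $\phi\le u_\delta$.

Fix $s>0$ and $y\in X$. If $u_s(y)<M$, put $r:=d(x,y)$ for a minimizer $x$. Otherwise put $r:=0$. Then $r^p\le2Mps^{p-1}$ and, for all $z\in X$ and $t>s$,
\begin{equation}\label{eq:HL}
u_s(z)-u_s(y)\le\frac{(r+d(y,z))^p-r^p}{ps^{p-1}},\qquad
u_s(y)-u_t(y)\ge\frac{r^p}p\bigl(s^{1-p}-t^{1-p}\bigr).
\end{equation}
Indeed, in the first case we use $x$ as a competitor for $u_s(z)$ and $u_t(y)$, and in the second case both inequalities are trivial. The first inequality for $d(y,z)\le1$, together with $|u_s|\le M$ for $d(y,z)>1$, shows that $u_s\in\LL$. Letting $d(y,z)\to0$ and $t\downarrow s$ in \eqref{eq:HL}, we get
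\begin{equation}\label{eq:HJ}
\frac1q|D^+u_s|(y)^q\le\frac1q\Bigl(\frac rs\Bigr)^p\le\liminf_{t\downarrow s}\frac{u_s(y)-u_t(y)}{t-s}.
\end{equation}

The function $F(s):=\int_Xu_s\dd\n$ is non-increasing. By \eqref{eq:HJ} and Fatou's lemma, $\E(u_s)\le-F'(s)$ for a.e.\ $s$. Since $\int_0^\delta(-F')\le F(0)-F(\delta)$, we can choose one $s\in(0,\delta)$ with $\delta\E(u_s)\le F(0)-F(\delta)$. From $u_\delta\le u_s\le u_0$, $\mu,\nu\ge\n$ and \eqref{eq:minorant}, we deduce
\begin{align*}
\int_Xu_\delta\dd\nu-\int_Xu_0\dd\mu
&=\int_X(u_\delta-u_s)\dd\nu+\int_X(u_s-u_0)\dd\mu+\delta\int_Xhu_s\dd\n\\
&\le F(\delta)-F(0)+\delta\E(u_s)+\delta A\le\delta A .
\end{align*}
Therefore $\int_X\phi\dd\nu-\int_X\psi\dd\mu\le\delta A+2M\mu[X\setminus K]$. The last term can be made arbitrarily small, since $\mu$ is tight.
\end{proof}

\begin{lemma}[Lifting]\label{lm:lift}
Let $(\mu_t)_{t\in[0,1]}$ be a weakly continuous curve of finite measures of equal mass such that $W_p(\mu_s,\mu_t)^p\le B(t-s)^p$ for all $s<t$. Then there is a finite measure $\eta$ on $\AC^p$ with
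\[
(e_t)_\sharp\eta=\mu_t\quad\text{for all }t\in[0,1],\qquad\int\!\!\int_0^1|\gamma'_+|^p\dd t\dd\eta\le B .
\]
\end{lemma}

\begin{proof}
By scaling, we may assume that the mass is $1$. For each $n$, glue optimal couplings between the consecutive times $k2^{-n}$, and take the product with the measures $\mu_t$ at all other dyadic times. This gives a probability measure $\sigma_n$ on $X^\D$ whose $t$-th marginal is $\mu_t$ for every $t\in\D$, with $\int S_n\dd\sigma_n\le B$.

The marginals do not depend on $n$, so $(\sigma_n)$ is tight. Indeed, for compact sets $K_t$, the complement of $\prod_{t\in\D}K_t$ has measure at most $\sum_{t\in\D}\mu_t[X\setminus K_t]$. By Prokhorov's theorem, a subsequence converges weakly to some $\sigma$ with the same marginals. As $S_k$ is lower semi-continuous and $S_k\le S_n$ for $n\ge k$, we have $\int S_k\dd\sigma\le B$. Monotone convergence gives $\int S\dd\sigma\le B$.

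Let $\eta$ be the image of $\sigma$ under the map $x\mapsto\gamma$ of Lemma~\ref{lm:dyadic}. It satisfies the energy bound, and $(e_t)_\sharp\eta=\mu_t$ for $t\in\D$. Both sides are weakly continuous in $t$, so they agree on $[0,1]$.
\end{proof}

\begin{proposition}[Approximation in energy]\label{pr:key}
Let $f$ be bounded, with a weak gradient $G\in L^q(\m)$. Then there are $u_i\in\LL$ such that
\[
u_i\to f\ \text{ in }L^q(\n),\qquad\limsup_{i\to\infty}\E(u_i)\le\frac1q\int_XG^q\dd\n .
\]
\end{proposition}

\begin{proof}
For $v\in L^1(\n)$, let $\overline\E(v)$ be the infimum of $\liminf_i\E(u_i)$ over all sequences in $\LL$ converging to $v$ in $L^1(\n)$, with $\inf\emptyset=\infty$. Then $\overline\E$ is convex and lower semi-continuous, and $\overline\E\le\E$ on $\LL$. Let $v\mapsto\int_Xhv\dd\n-A$ be a continuous affine minorant of $\overline\E$. Then $h\in L^\infty(\n)$ and \eqref{eq:minorant} holds.

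Put $c:=\|h\|_{L^\infty}$, fix $\varepsilon>0$, and consider
\[
\mu_t:=\bigl(1+\varepsilon(c+th)\bigr)\n,\qquad\text{so that}\qquad\n\le\mu_t\le(1+2\varepsilon c)\n\quad\text{for }t\in[0,1].
\]
Lemma~\ref{lm:transport} with $\delta=\varepsilon(t-s)$ gives $W_p(\mu_s,\mu_t)^p\le pA\varepsilon^p(t-s)^p$. Let $\eta$ be given by Lemma~\ref{lm:lift} with $B=pA\varepsilon^p$. Its normalization belongs to $\I_p$, because $\mu_t\le(1+2\varepsilon c)\m$. Hence, by Young's inequality,
\begin{align*}
\varepsilon\int_Xhf\dd\n=\int\biggl(\int_{\partial\gamma}f\biggr)\dd\eta
&\le\int\!\!\int_0^1\biggl(\frac\varepsilon qG(\gamma_t)^q+\frac{\varepsilon^{1-p}}p|\gamma'_+|^p(t)\biggr)\dd t\dd\eta\\
&\le\varepsilon\,\frac{1+2\varepsilon c}q\int_XG^q\dd\n+\varepsilon A .
\end{align*}
Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$, we find $\int_Xhf\dd\n-A\le\frac1q\int_XG^q\dd\n$. The Fenchel--Moreau theorem now yields $\overline\E(f)\le\frac1q\int_XG^q\dd\n$.

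A diagonal choice gives $u_i\to f$ in $L^1(\n)$ with the required energy bound. After truncation at a fixed level $N>\sup|f|$, the bound persists and the convergence holds in $L^q(\n)$.
\end{proof}

\section{Identification of gradients}\label{sc:ident}

\subsection{Relaxed and weak upper gradients}

\begin{definition}[Relaxed gradients]\label{df:relaxed}
Let $f\in L^q(\m)$. We call $G\in L^q(\m)$ a \emph{relaxed ascending $q$-gradient} of $f$, or a \emph{relaxed gradient} for short, if there are Borel forward Lipschitz functions $u_i\to f$ in $L^q(\m)$ such that $|D^+u_i|$ converges weakly in $L^q(\m)$ to some $\tilde G\le G$. The relaxed gradient of least norm is denoted by $|D^+f|_{*,q}$.
\end{definition}

If all truncations $f_N$ of a measurable function $f$ lie in $L^q(\m)$ and have relaxed gradients, one sets
\begin{equation}\label{eq:ext}
|D^+f|_{*,q}:=|D^+f_N|_{*,q}\quad\text{on }\{|f|<N\}.
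\end{equation}
The proof below also shows that the minimal gradients exist and are unique, and that \eqref{eq:ext} is consistent.

\begin{theorem}[Identification]\label{th:main}
Suppose that Assumption~$\ref{ass}$ holds, and let $q\in(1,\infty)$. Let $f:X\to\R$ be $\m$-measurable with $f_N\in L^q(\m)$ for all $N>0$. Then the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item Every $f_N$ has a relaxed gradient, and the function $|D^+f|_{*,q}$ in \eqref{eq:ext} belongs to $L^q(\m)$.
\item $f$ is Sobolev along almost every curve, and $|D^+f|_{w,\I_p}$ exists and belongs to $L^q(\m)$.
\end{enumerate}
In this case, $|D^+f|_{*,q}=|D^+f|_{w,\I_p}$ $\m$-a.e.\ in $X$. If in addition $f\in L^q(\m)$, then there are $v_k\in\LL$ with $v_k\to f$ and $|D^+v_k|\to|D^+f|_{w,\I_p}$ strongly in $L^q(\m)$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We first treat $f\in L^q(\m)$, with $|D^+f|_{*,q}$ as in Definition~\ref{df:relaxed}. By \eqref{eq:ug} and Lemma~\ref{lm:closed}, every relaxed gradient of $f$ is a weak gradient.

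Conversely, suppose that $f$ has a weak gradient in $L^q(\m)$, and let $\ell$ be the infimum of the $L^q$-norms of its weak gradients. Let $\n_k$ be the restriction of $\m$ to $\{U\le k\}$. Proposition~\ref{pr:key}, applied to the truncation $f_k$, provides $u_k\in\LL$ with
\[
\|u_k-f_k\|_{L^q(\n_k)}\le\frac1k,\qquad\bigl\||D^+u_k|\bigr\|_{L^q(\n_k)}\le\ell+\frac1k
\]
(take $u_k=0$ if $\n_k=0$). Put $\chi_k:=\min\{1,[k-U]^+\}$ and $v_k:=\chi_ku_k$. The identity
\[
v_k(y)-v_k(x)=\chi_k(y)\bigl(u_k(y)-u_k(x)\bigr)+u_k(x)\bigl(\chi_k(y)-\chi_k(x)\bigr)
\]
shows that $v_k\in\LL$ and $|D^+v_k|\le\chi_k|D^+u_k|+L|u_k|\one_{\{k-1\le U\le k\}}$. By dominated convergence, $\chi_kf_k\to f$ and $f_k\one_{\{U\ge k-1\}}\to0$ in $L^q(\m)$. Consequently,
\[
v_k\to f\ \text{ in }L^q(\m),\qquad\limsup_{k\to\infty}\bigl\||D^+v_k|\bigr\|_{L^q(\m)}\le\ell .
\]
Along a subsequence, $|D^+v_k|$ converges weakly to a relaxed gradient $G_*$ of norm at most $\ell$. As $G_*$ is also a weak gradient, its norm equals $\ell$. The convergence is then strong, by the uniform convexity of $L^q$.

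For any weak gradient $G$ of $f$, Lemma~\ref{lm:local}(ii) shows that $\min\{G_*,G\}$ is a weak gradient. Its norm is thus at least $\ell$, which forces $G_*\le G$ $\m$-a.e. So $G_*$ lies below all weak gradients and, in particular, below all relaxed gradients. That is,
\[
|D^+f|_{w,\I_p}=G_*=|D^+f|_{*,q}.
\]

\textbf{Step 2.} Now let $f$ be general. Under either (a) or (b), every $f_N$ has a weak gradient in $L^q(\m)$. By Step~1, we may define
\[
G_N:=|D^+f_N|_{*,q}=|D^+f_N|_{w,\I_p}.
\]
For $N<N'$, the function $f_N$ is a truncation of $f_{N'}$, so $G_N\le G_{N'}$ $\m$-a.e. By Lemma~\ref{lm:local}(ii), equality holds $\m$-a.e.\ on $\{|f|<N\}$. Hence \eqref{eq:ext} is consistent and defines $G_\infty:=\sup_{N\in\mathbb N}G_N$.

Every weak gradient $G$ of $f$ is a weak gradient of each $f_N$, and so $G_\infty\le G$ $\m$-a.e. Thus (b) implies (a). Conversely, if $G_\infty\in L^q(\m)$, then for almost every curve
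\[
\int_{\partial\gamma}f=\lim_{N\to\infty}\int_{\partial\gamma}f_N\le\int_\gamma G_\infty<\infty .
\]
So $G_\infty$ is a weak gradient of $f$, and we have just seen that it is minimal. Together with Lemma~\ref{lm:local}(i), this proves (b) and the equality of the gradients. The last assertion was proved in Step~1.
\end{proof}

If $q\ge2$ or $\m[X]<\infty$, then every $f\in L^2(\m)$ has its truncations in $L^q(\m)$. Hence the relaxed and weak forward $q$-Cheeger energies of \cite{KOZ} are the same functional on $L^2(\m)$, and they generate the same $q$-heat flow.

\subsection{Two further gradients}

Replace the pairs $(u_i,|D^+u_i|)$ in Definition~\ref{df:relaxed} with arbitrary pairs $(u_i,g_i)$ of $q$-integrable functions such that $g_i\ge0$ and $\int_{\partial\gamma}u_i\le\int_\gamma g_i$ for all $\gamma\in\AC^1$. This defines \emph{relaxed forward $q$-upper gradients}.

For $\Gamma\subset\AC^1$, let $\Mod_q(\Gamma)$ be the infimum of $\int_X\varrho^q\dd\m$ over Borel functions $\varrho:X\to[0,\infty]$ with $\int_\gamma\varrho\ge1$ for all $\gamma\in\Gamma$. A Borel function $G\ge0$ is a \emph{forward $q$-upper gradient} of $f$ if some $\tilde f$, equal to $f$ $\m$-a.e., satisfies $\int_{\partial\gamma}\tilde f\le\int_\gamma G$ for all $\gamma\in\AC^1$ outside a family of modulus zero. We recover \cite[Theorem~5.8]{KOZ} in the following form.

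\begin{corollary}\label{cr:four}
Suppose that Assumption~$\ref{ass}$ holds. For $f\in L^q(\m)$ and a Borel function $0\le G\in L^q(\m)$, the following are equivalent.
\begin{enumerate}[{\rm (I)}]
\item $G$ is a weak gradient of $f$.
\item $G$ is a relaxed gradient of $f$.
\item $G$ is a relaxed forward $q$-upper gradient of $f$.
\item $G$ is a forward $q$-upper gradient of $f$.
\end{enumerate}
In particular, the four minimal gradients agree $\m$-a.e.
\end{corollary}

\begin{proof}
Step~1 above gives (I)$\Rightarrow$(II), inequality \eqref{eq:ug} gives (II)$\Rightarrow$(III), and Lemma~\ref{lm:closed} gives (III)$\Rightarrow$(I).

Next, $\Mod_q(\Gamma)=0$ if and only if some Borel function $0\le H\in L^q(\m)$ has $\int_\gamma H=\infty$ for all $\gamma\in\Gamma$. For one direction, sum admissible functions of norm at most $2^{-j}$; for the other, use $\varrho=\varepsilon H$. Thus (IV)$\Rightarrow$(I) follows from Lemma~\ref{lm:closed}(i).

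Finally, assume (I) and take $v_k$ as in Step~1. Along a subsequence, $v_k\to f$ $\m$-a.e.\ and $G+\sum_k[|D^+v_k|-G]^+\in L^q(\m)$. Let $Z$ be the Borel null set where $(v_k)$ has no finite limit. Put $\tilde f:=\lim_kv_k$ outside $Z$ and $\tilde f:=0$ on $Z$. Choose a Borel function $H\in L^q(\m)$ with $H=\infty$ on $Z$ and $H\ge G+\sum_k[|D^+v_k|-G]^+$ everywhere.

It suffices to consider a nonconstant curve $\gamma\in\AC^1$ with $\int_\gamma H<\infty$. The functions $v_k\circ\gamma$ are equicontinuous by \eqref{eq:rev} and \eqref{eq:ug}, so $T:=\{t\mid\gamma_t\notin Z\}$ is closed. Since $|\gamma'_+|=0$ a.e.\ outside $T$, the set $T$ is nonempty, and $\gamma$ is constant on $[0,\min T]$ and on $[\max T,1]$. Hence $\gamma_0,\gamma_1\notin Z$, and
\[
\int_{\partial\gamma}\tilde f\le\limsup_{k\to\infty}\int_\gamma|D^+v_k|\le\int_\gamma G .
\]
This proves (IV).
\end{proof}

\begin{remark}[Asymptotic Lipschitz constants]
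Let $(X,d)$ be a symmetric complete separable metric space with $\m$ finite on balls, and take $U=d(x_0,\cdot)$. The results of \cite{AGS4,EB,LP} hold with the asymptotic Lipschitz constant $\operatorname{lip}_au(y):=\lim_{r\downarrow0}\operatorname{Lip}(u|_{B_y(r)})$ in place of the slope, and our proof gives this version as well. Only \eqref{eq:HJ} needs a new argument. Choose $y_j,z_j\to y$ with $(u_s(z_j)-u_s(y_j))/d(y_j,z_j)\to\operatorname{lip}_au_s(y)$, write \eqref{eq:HL} at $y_j$, and let $r$ be a limit point of the corresponding bounded sequence $(r_j)$. In the limit, the first inequality gives $\operatorname{lip}_au_s(y)\le(r/s)^{p-1}$, and the second holds at $y$ by the continuity of $u_s$ and $u_t$.
\end{remark}

\end{document}
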